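\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\OK{\mathcal{O}_K}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}

\title[The Euclidean algorithm and totally ramified primes]{The Euclidean algorithm in cyclic fields of prime degree below 100, and in fields with a totally ramified prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{S:intro}

A number field $K$, with ring of integers $\OK$ and norm map $N$, is norm-Euclidean if every residue class modulo a nonzero $\beta\in\OK$ contains an element $\alpha$ with $|N(\alpha)|<|N(\beta)|$. The quadratic fields with this property were determined around 1950 \cite{CD,BSD}. Heilbronn \cite{Hei} proved that, in each prime degree $\ell$, only finitely many cyclic fields have it. McGown \cite{McG1,McG2} gave the first explicit bounds on their conductors and settled the case $\ell=3$ under the Generalized Riemann Hypothesis (GRH). The next two degrees were treated by Lezowski and McGown.

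\begin{theorem}[{\cite[Theorem~1.3]{LM}}]\label{T:LM}
Under the GRH, the norm-Euclidean cyclic fields of degrees $5$ and $7$ are those of discriminant $11^4$, $31^4$, $41^4$, $29^6$ and $43^6$.
\end{theorem}

They also showed, again under the GRH, that their list of candidates, reproduced in Table~\ref{Table:list}, is complete for $3\le\ell<100$. Without the GRH a wide gap remained, since their computations stop between $10^{13}$ and $2\cdot10^{14}$ and their conductor bounds start at $10^{50}$. Bagger, Booker, Kerr, McGown, Starichkova and Trudgian \cite{BBKMST} closed the gap for $\ell=3$ by lowering the bound to $10^{22}$ and computing up to that point. For $3<\ell<100$ the best bounds in the literature are those of Bagger \cite{Bag}, which range from $4.2\cdot10^{40}$ for $\ell=5$ to $2\cdot10^{68}$ for $\ell=97$. For large $\ell$ his bound is $\ell^{16+o(1)}$, while the GRH bound of \cite{LM} is $\ell^{2+o(1)}$.

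Our first result removes the GRH in all of these degrees.

\begin{theorem}\label{T:list}
Every norm-Euclidean cyclic field of odd prime degree $\ell<100$ appears in Table~\ref{Table:list}. In particular, Theorem~\ref{T:LM} holds unconditionally, and no cyclic field of degree $19$, $31$, $37$, $43$, $47$, $59$, $67$, $71$, $73$, $79$ or $97$ is norm-Euclidean.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
\toprule
$\ell$ & conductor & $\ell$ & conductor & $\ell$ & conductor\\
\midrule
$3$ & \multicolumn{5}{l}{$7$, $9$, $13$, $19$, $31$, $37$, $43$, $61$, $67$, $103$, $109$, $127$, $157$}\\
$5$ & $11$, $31$, $41$ & $17$ & $137$ & $53$ & $107$\\
$7$ & $29$, $43$ & $23$ & $47$, $139$ & $61$ & $367$\\
$11$ & $23$, $67$, $331$ & $29$ & $59$ & $83$ & $167$, $499$\\
$13$ & $53$, $131$ & $41$ & $83$ & $89$ & $179$\\
\bottomrule
\end{tabular}
\caption{The candidates of Lezowski and McGown}\label{Table:list}
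\end{table}

The proof brings the conductor bounds down to the range already covered in \cite{LM}, so no new search is needed. For $\ell=3$ it gives a second proof of the theorem of \cite{BBKMST}.

The method does not require the degree to be prime or the field to be Galois.

\begin{theorem}\label{T:general}
Let $K$ be a norm-Euclidean number field of degree $m$, let $f$ be an odd prime that is totally ramified in $K$, and put $n=\gcd(m,(f-1)/2)$. If $n=2$, then $f<10^{22}$. If $n\ge3$, then
\[
  f<10^{16}n^2\qquad\text{and}\qquad f<n\exp\left(\frac{c\log n}{\log\log n}\right),
\]
where $c$ is an absolute constant.
\end{theorem}

For a real abelian field of prime conductor, $f$ is the conductor and $n$ is the degree. This covers every norm-Euclidean cyclic field of prime degree $\ell>3$, by \cite[Section~2 and Theorem~4.1]{McG1}. Finiteness in each fixed degree for cyclic fields of prime conductor goes back to \cite{Hei}. The case $n=1$, about which we say nothing, is studied statistically in \cite{HMT}.

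Since $f\ge2n+1$, the second bound is within a factor $n^{o(1)}$ of the smallest value $f$ can take. For most degrees this factor can be reduced much further.

\begin{theorem}\label{T:almost}
There is a set $\mathcal E$ of positive integers, with $O(X^{2/3})$ elements up to $X$, such that in Theorem~\ref{T:general} we have
\[
  f<n\exp\bigl(15\sqrt{\log n}\bigr)\qquad\text{whenever } n\notin\mathcal E.
\]
In particular, for almost all primes $\ell$, every norm-Euclidean cyclic field of degree $\ell$ has conductor less than $\ell\exp(15\sqrt{\log\ell})$.
\end{theorem}

Two questions are left open. We do not decide the fifteen fields of Table~\ref{Table:list} with $\ell\ge11$. Nor do we prove the suggestion in \cite{LM} that infinitely many prime degrees may admit no norm-Euclidean cyclic field. For that, our method would need estimates for exponential sums over subgroups of $\F_f^\times$ far smaller than those treated in Section~\ref{S:almost}.

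\section{Summary}\label{S:summary}

From now on $f$ is an odd prime, $n\ge2$ is a divisor of $(f-1)/2$, and $H$ is the group of $n$th powers in $\F_f^\times$. It has order $t=(f-1)/n$ and contains $-1$. We say that an integer lies in $H$, or in a coset of $H$, if its residue class does. For a prime $p\ne f$, let $d(p)$ be its order in $\F_f^\times/H$. We call $p$ a non-residue if $d(p)>1$, and we write $q_1<q_2$ for the two smallest prime non-residues.

Let $\cN$ be the set of positive integers $a$ such that $d(p)$ divides $v_p(a)$ for every prime $p\ne f$. We call the pair $(f,n)$ \emph{admissible} if, for every $a\in H$ with $0<a<f$, at least one of $a$ and $f-a$ lies in $\cN$. The following is a form of Heilbronn's criterion.

\begin{proposition}\label{P:criterion}
If $K$, $f$, $n$ are as in Theorem~\ref{T:general} and $n\ge2$, then $(f,n)$ is admissible.
\end{proposition}

The rest of the paper bounds $f$ for admissible pairs. For an odd prime $\ell<100$, put
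\[
F_\ell=\begin{cases}
2\cdot10^{14} & \ell=3,\\
10^{13} & 5\le\ell\le47,\\
2\cdot10^{13} & 53\le\ell\le61,\\
3\cdot10^{13} & 67\le\ell\le97.
\end{cases}
\]

\begin{proposition}\label{P:small}
If $\ell<100$ is an odd prime and $(f,\ell)$ is admissible, then $f<F_\ell$.
\end{proposition}

\begin{proposition}\label{P:general}
Every admissible pair satisfies the bounds of Theorem~\ref{T:general}.
\end{proposition}

\begin{proposition}\label{P:almost}
Only $O(X^{2/3})$ integers $n\le X$ belong to an admissible pair $(f,n)$ with $f\ge n\exp(15\sqrt{\log n})$.
\end{proposition}

Theorems~\ref{T:general} and~\ref{T:almost} follow at once. For Theorem~\ref{T:list} we use two unconditional computations of Lezowski and McGown, which we have not repeated. By \cite[Proposition~2.2]{LM}, Table~\ref{Table:list} contains every norm-Euclidean cyclic field of odd prime degree $\ell<100$ and conductor at most $F_\ell$. By \cite[Proposition~2.3]{LM}, the five fields of degrees $5$ and $7$ in the table are norm-Euclidean. A cyclic field of odd prime degree $\ell$ and class number one has conductor $\ell^2$ or a prime \cite[Section~2]{McG1}. So Propositions~\ref{P:criterion} and~\ref{P:small} give Theorem~\ref{T:list}.

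The arguments of \cite{McG1,LM,BBKMST,Bag} look for a decomposition $f=a+b$ with $q_2\mid a$ and $q_1\mid b$. We use all pairs of small non-residues together. For a pair $p,q$, the decompositions with $p\mid a$ and $q\mid b$ correspond to the integers in a Farey interval of length $f/pq$. Admissibility forces this interval almost to miss a coset of $H$. A second moment shows that few disjoint intervals can do so. Hence almost all primes up to about $\sqrt f/(n\log f)$ lie in $H$ (Section~\ref{S:nonres}). Their products then give $H$ too many small elements (Section~\ref{S:smooth}). The conductor bounds are deduced in Sections~\ref{S:small}--\ref{S:almost}.

Several ingredients are known. The second moment is that of Davenport and Erd\H os \cite{DE}. Comparing moments with intervals near the points $fk/q$ goes back to Burgess \cite{Bur} and is central to \cite{BBKMST,Bag}. Our summation over cosets is equivalent to the summation over powers of a character in \cite{Bag}. Section~\ref{S:smooth} is a version of Vinogradov's trick, run with Hildebrand's identity \cite{Hil}.

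\section{Heilbronn's criterion in arbitrary degree}\label{S:criterion}

\begin{proof}[Proof of Proposition~\ref{P:criterion}]
Let $K_0$ be the subfield of $\Q(\zeta_f)$ of degree $n$. It is real, and it is ramified only at $f$, tamely and with index $n$. As $n$ divides $m$, Abhyankar's lemma shows that the abelian extension $KK_0/K$ is unramified at every place. Since $K$ has class number one, $K_0\subseteq K$. A prime $p\neq f$ has residue degree $d(p)$ in $K_0$, so $|N(\alpha)|\in\cN$ for all nonzero $\alpha\in\OK$.

Let $\pi$ generate the prime of $K$ above $f$, so that $|N(\pi)|=f$. The group $H$ is generated by $-1$ and the $m$th powers. Given $a\in H$ with $0<a<f$, we may therefore write $a\equiv\pm x^m\pmod f$ with $x\in\Z$. Choose $\alpha\equiv x\pmod\pi$ with $|N(\alpha)|<f$. Total ramification gives $N(\alpha)\equiv x^m\pmod f$, and so $|N(\alpha)|$ equals $a$ or $f-a$.
\end{proof}

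We use admissibility only through the following consequence. If $p,q$ are prime non-residues, $a\in H$ and $0<a<f$, then
\begin{equation}\label{E:adm}
p\mid a\ \text{ and }\ q\mid f-a\quad\Longrightarrow\quad p^{d(p)}\mid a\ \text{ or }\ q^{d(q)}\mid f-a.
\end{equation}

\section{Character non-residues}\label{S:nonres}

Write $e(x)=e^{2\pi ix}$ and $S(\xi)=\sum_{h\in H}e(\xi h/f)$. Let $\Phi$ be any number with
\begin{equation}\label{E:Phi}
\Phi\ge\frac1n+\max_{\xi\in\F_f^\times}|S(\xi)|,
\end{equation}
and put $\Theta=t/\Phi$. Gauss sums give $|S(\xi)|\le((n-1)\sqrt f+1)/n$, so $\Phi=\sqrt f$ is always allowed. We also put
\[
R=\frac{\sqrt f}{n-1},\qquad w(x)=\max\{0,1-|x|\}.
\]
We begin with a smoothed P\'olya--Vinogradov inequality.

\begin{lemma}\label{L:PV}
Let $C$ be a coset of $H$, let $x_0$ be real, and let $0<A\le f$. Then
\[
\Biggl|\,\sum_{x\in\Z,\ x\in C}w\Bigl(\frac{x-x_0}{A}\Bigr)-\frac{At}{f}\Biggr|\le\Phi.
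\]
\end{lemma}

\begin{proof}
Expand the indicator function of $C$ in additive characters modulo $f$. The trivial character contributes $(t/f)\sum_xw((x-x_0)/A)$, which is within $t/f<1/n$ of $At/f$. Since $\widehat w\ge0$, Poisson summation bounds the contribution of the others by $\max|S(\xi)|$ times
\[
\frac Af\sum_{j\in\Z}\widehat w\Bigl(\frac{Aj}{f}\Bigr)=\sum_{j\in\Z}w\Bigl(\frac{jf}{A}\Bigr)=1.\qedhere
\]
\end{proof}

\begin{proposition}\label{P:pair}
If $(f,n)$ is admissible and $p\ne q$ are prime non-residues, then
\[
\Theta\le6pq\,(1-1/p-1/q)^{-1}.
\]
Consequently $q_2\ge\sqrt\Theta/6$, and $q_2>0.4\sqrt\Theta$ if $\Theta\ge10^5$.
\end{proposition}

\begin{proof}
For coprime $u,v$ not divisible by $f$, let $T(u,v)$ be the sum of $w(2a/f-1)$ over $a\in H$ with $u\mid a$ and $v\mid f-a$. Write $a=a_0+uvx$. The condition $a\in H$ says that a fixed translate of $x$ lies in $(uv)^{-1}H$, so Lemma~\ref{L:PV} gives $|T(u,v)-t/(2uv)|\le\Phi$. By \eqref{E:adm} we have $T(p,q)\le T(p^2,q)+T(p,q^2)$, and the first claim follows.

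It implies $\Theta\le36q_2^2$. If $\Theta\ge10^5$, then $q_2\ge53$. The function $x/(1-1/x-1/q_2)$ is convex on $[2,q_2]$, and so is at most $53q_2/51$ there. Hence $\Theta<6.25q_2^2$.
\end{proof}

We turn to the argument that uses many pairs at once. For an integer $1\le h<f$ and a coset $C$, let $N_C(x)$ be the number of elements of $C$ among $x+1,\dots,x+h$.

\begin{lemma}\label{L:variance}
We have
\[
\sum_{x\bmod f}\ \sum_C\Bigl(N_C(x)-\frac hn\Bigr)^2\le hf\,\frac{n-1}{n}.
\]
\end{lemma}

\begin{proof}
For $i\not\equiv j\pmod f$, the ratio $(x+i)/(x+j)$ lies in $H$ for exactly $t-1$ values of $x$. Thus
\[
\sum_{x,C}N_C(x)^2=h(f-1)+h(h-1)(t-1),\qquad \sum_{x,C}N_C(x)=h(f-1).
\]
The sum in the lemma therefore equals $hf(1-1/n)+h/n-h^2(1-1/n)$.
\end{proof}

For distinct primes $p,q$, choose integers $0<k<q$ and $0<k'<p$ with $k'q-kp=1$, and let
\[
I(p,q)=\Bigl(\frac{fk}{q},\,\frac{fk'}{p}\Bigr)\subset(0,f).
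\]
This interval has length $f/pq$, and $I(q,p)=f-I(p,q)$. Any fraction strictly between $k/q$ and $k'/p$ has denominator at least $p+q$. Hence $f/2\notin I(p,q)$, and $I(p,q)$ and $I(q,p)$ are disjoint.

\begin{lemma}\label{L:intervals}
Let $(f,n)$ be admissible and let $0<\beta\le1$. Suppose we have $M$ disjoint open intervals of length $L$, each contained in some $I(p,q)$, where $p,q$ are prime non-residues with
\[
\frac{n}{p^{d(p)-1}}+\frac{n}{q^{d(q)-1}}\le1-\beta.
\]
Then $\sqrt M\,(\beta L-4n-2)\le2(n-1)\sqrt f$.
\end{lemma}

\begin{proof}
We may assume $\beta L>4n+2$. For an integer $x\in I(p,q)$, the numbers
\[
a=p(qx-fk),\qquad b=q(fk'-px)
\]
are positive, have sum $f$, and satisfy $a\equiv pqx\pmod f$. Let $C_0=(pq)^{-1}H$. If $x\in C_0$, then \eqref{E:adm} places $x$ either in one fixed class modulo $p^{d(p)-1}$ or in one fixed class modulo $q^{d(q)-1}$.

Take $h=\lceil L/2\rceil$. Each of our intervals contains at least $L-h$ blocks $x+1,\dots,x+h$. For each such block $N_{C_0}(x)\le(1-\beta)h/n+2$, so that
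\[
\frac hn-N_{C_0}(x)\ge\frac hn\Bigl(\beta-\frac{4n}{L}\Bigr).
\]
The block contains no multiple of $f$, so the $n$ numbers $N_C(x)-h/n$ have sum zero. By the Cauchy--Schwarz inequality, the sum of their squares is at least $n/(n-1)$ times the square of any one of them. Lemma~\ref{L:variance} now gives
\[
M\,h(L-h)\Bigl(\beta-\frac{4n}{L}\Bigr)^2\le(n-1)^2f.
\]
To finish, note that $h(L-h)\ge(L-2)^2/4$ and $(L-2)(\beta-4n/L)\ge\beta L-4n-2$.
\end{proof}

Let $Q\ge1600$. We call a set $\cP$ of primes in $[23,Q]$ \emph{sparse} if
\[
\#\{p\in\cP:p\le v\}\le1+\frac{v^2}{2Q\log Q}\qquad(0<v\le Q).
\]

\begin{proposition}\label{P:sparse}
Let $(f,n)$ be admissible, and suppose that $Q\ge1600$ and $Q\log Q\le R/4.2$. Let $\cP$ be a set of prime non-residues in $[23,Q]$, each satisfying $p^{d(p)-1}\ge60n$. Then $\cP$ is sparse.
\end{proposition}

\begin{proof}
Suppose $\cP$ has $s\ge2$ elements up to $v\le Q$, and put $L=f/v^2$. To each pair $p<q$ of these elements attach the interval $(fk/q,\,fk/q+L)\subseteq I(p,q)$ and its reflection in $f/2$, which lies in $I(q,p)$. We claim that these $s(s-1)$ intervals are disjoint.

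Since $kp\equiv-1\pmod q$ and $p<q$, different pairs give different fractions $k/q$. These are at least $1/v^2$ apart. So the unreflected intervals are disjoint, and so are the reflected ones.

Suppose that the interval of $p<q$ meets the reflected interval of $p'<q'$. The latter has right endpoint $fj/q'$, where $jp'\equiv1\pmod{q'}$. Then $0<j/q'-k/q<2/v^2$, which forces $jq-kq'=1$ and $qq'>v^2/2$. Thus $q$ and $q'$ are distinct and lie in $(v/2,v]$, and
\[
q'\equiv p\pmod q,\qquad q\equiv p'\pmod{q'}.
\]
It follows that $|q-q'|$ equals $p$ or $p'$. This is impossible because all four primes are odd, and the claim is proved.

We apply Lemma~\ref{L:intervals} with $\beta=29/30$. As $L\ge(4.2\log Q)^2(n-1)^2\ge960(n-1)^2$, we have $\beta L-4n-2\ge0.955L$. Hence
\[
s-1\le\frac{2.1(n-1)\sqrt f}{L}=\frac{2.1v^2}{R}\le\frac{v^2}{2Q\log Q}.\qedhere
\]
\end{proof}

\section{Integers composed of residues}\label{S:smooth}

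Dickman's function is defined by $\rho(u)=1$ on $[0,1]$ and $u\rho(u)=\int_{u-1}^u\rho$ for $u>1$. It is positive and non-increasing, equals $1-\log u$ on $[1,2]$, and is convex on $[1,\infty)$. Also $\log\rho$ is concave, and $\log\rho(u)\sim-u\log u$; see \cite[Section~2]{Mor}. We need the following numerical values (see \cite{LW} for the computation of $\rho$):
\[
\begin{array}{c|cccccc}
u&2.4&2.6&2.9&3&3.1&3.3\\ \hline
\rho(u)>&0.1559&0.1082&0.0598&0.0486&0.0393&0.0254
\end{array}
\]
\begin{equation}\label{E:rho}
\log\rho(6)>-10.84,\qquad\log\rho(20)>-65.9,\qquad\log\rho(50)>-222.
\end{equation}

We also use two estimates of Rosser and Schoenfeld. By \cite[Theorem~5]{RS},
\begin{equation}\label{E:RS1}
\sum_{Q<p\le x}\frac1p\le\log\frac{\log x}{\log Q}+\frac1{(\log Q)^2}\qquad(x\ge Q\ge286).
\end{equation}
By \cite[Theorem~21]{RS} for $x\le10^8$ and \cite[Theorem~6]{RS} for $x>10^8$,
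\begin{equation}\label{E:RS2}
-0.028<\sum_{p\le x}\frac{\log p}{p}-\log x-E<0.207\qquad(x\ge100),
\end{equation}
where $E=-1.33258\ldots$.

\begin{lemma}\label{L:tail}
For $Q\ge1600$ and $1\le z\le Q$ we have
\[
\frac1z+\sum_{z<b\le Q}\frac{\Lambda(b)}{b}\ge\log\frac Qz-0.235.
\]
\end{lemma}

\begin{proof}
For $z\ge100$ this follows from \eqref{E:RS2}. The proper prime powers below $100$ contribute more than $0.616$ to $\sum\Lambda(b)/b$, so \eqref{E:RS2} also gives $\sum_{b\le Q}\Lambda(b)/b>\log Q-0.745$. It remains to see that
\[
\sum_{b\le z}\frac{\Lambda(b)}b-\frac1z-\log z\le-0.51\qquad(1\le z<100).
\]
The left side decreases between prime powers, so it suffices to check $z=1$ and the $35$ prime powers below $100$. The largest value is $-0.522\ldots$, at $z=19$.
\end{proof}

Let $Q\ge1600$ and let $\cP$ be sparse. Let $g$ be the indicator function of the positive integers whose prime factors are all at most $Q$ and outside $\cP$, and let $G(x)=\sum_{m\le x}g(m)$. Define
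\[
y=\frac{3Q}4,\qquad\delta=\frac1Q+\frac1{(\log Q)^2}
\]
if $\cP$ is empty, and otherwise
\[
y=\frac Q4,\qquad\delta=\frac1Q+\frac1{(\log Q)^2}+\frac1{\log Q}+\frac1{\min\cP}.
\]

\begin{lemma}\label{L:G}
We have
\begin{align}
\frac{G(x)}x&\ge1-\log\frac{\log x}{\log Q}-\delta&&(x\ge Q),\label{E:G1}\\
\frac{G(x)}x&\ge0.9\,\rho\Bigl(\frac{\log x}{\log y}\Bigr)&&(x\ge100).\label{E:G2}
\end{align}
\end{lemma}

\begin{proof}
The $j$th element of $\cP$ is at least $\sqrt{2(j-1)Q\log Q}$. So if $\phi$ is positive and decreasing on $(0,\infty)$, $\cP\neq\emptyset$ and $v\le Q$, then
\[
\sum_{p\in\cP,\ p\le v}\phi(p)\le\phi(\min\cP)+\frac1{Q\log Q}\int_0^vz\phi(z)\,dz.
\]
We take $\phi(z)=1/z$, and then $\phi(z)=(\log z)/(z-1)$, for which $z\phi(z)\le\log z+z^{-1/2}$. This gives
\begin{equation}\label{E:Psums}
\sum_{p\in\cP,\ p\le v}\frac1p\le\frac1{\min\cP}+\frac v{Q\log Q},\qquad
\sum_{p\in\cP}\frac{\log p}{p-1}\le\frac{\log23}{22}+1<1.143.
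\end{equation}
Removing the multiples of the excluded primes from $[1,x]$ and using \eqref{E:RS1}, we obtain \eqref{E:G1}.

Put $u=\log x/\log y$. We first prove \eqref{E:G2} for $100\le x\le100Q$. In this range $u\le2$, because $y\ge400$.

Let $x\le Q$. If $\cP$ is empty, then $G(x)\ge0.99x$. Otherwise \eqref{E:Psums} gives
\[
G(x)/x\ge0.946-x/(Q\log Q),
\]
which exceeds $0.9$ for $x\le y$. For $x=zy$ with $1\le z\le4$ we have $\rho(u)\le1-\log z/\log Q$. So it suffices that $0.046\log Q+0.9\log z\ge z/4$. This holds at $z=1$ and $z=4$, and hence between them by concavity.

Let $Q\le x\le100Q$ and $\lambda=\log(\log x/\log Q)$. Then $\lambda<0.49$ and $\rho(u)\le1-\lambda-\log(Q/y)/\log Q$. By \eqref{E:G1} it suffices that $\delta\le0.051+0.9\log(Q/y)/\log Q$, and this holds for both definitions of $y$ and $\delta$.

Now suppose that \eqref{E:G2} fails somewhere, and let $x\ge100Q$ be the infimum of the points where it fails. We use Hildebrand's identity
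\[
G(x)\log x=\sum_{b\le x}g(b)\Lambda(b)G(x/b)+\int_1^xG(x/z)\,\frac{dz}z,
\]
obtained by writing $\log x=\sum_{b\mid m}\Lambda(b)+\log(x/m)$. Let $\mu$ be the measure on $(1,Q]$ consisting of $dz/z^2$ and a mass $g(b)\Lambda(b)/b$ at each integer $b$. Since \eqref{E:G2} holds on $[100,x)$,
\[
\frac{G(x)\log x}{x}\ge0.9\int\rho\Bigl(\frac{\log(x/z)}{\log y}\Bigr)\,d\mu(z).
\]
For $1\le z\le y$, Lemma~\ref{L:tail} and \eqref{E:Psums} give
\[
\mu((z,Q])\ge\log\frac Qz-0.236-\sum_{p\in\cP}\frac{\log p}{p-1}>\log\frac yz,
\]
because $0.236<\log(4/3)$ and $0.236+1.143<\log4$. The integrand is positive and non-decreasing in $z$, so
\[
\frac{G(x)\log x}{x}>0.9\int_1^y\rho\Bigl(\frac{\log(x/z)}{\log y}\Bigr)\frac{dz}z=0.9\,\rho(u)\log x.
\]
Thus \eqref{E:G2} holds strictly at $x$. As $G$ is non-decreasing and $\rho$ is continuous, it also holds just to the right of $x$. This contradicts the choice of $x$.
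\end{proof}

The next result does not assume admissibility, so it may also be used with $n$ replaced by a divisor of $n$ greater than $1$.

\begin{proposition}\label{P:master}
Let $Q\ge1600$, let $\cP$ be sparse, and let $100Q\le A\le f$. Put $B=\log A-0.499$ and
\[
\sigma=\max\Bigl\{1-\log\frac B{\log Q}-\delta,\ \ 0.9\,\rho\Bigl(\frac B{\log y}\Bigr)\Bigr\}.
\]
\begin{enumerate}
\item[(a)] If all primes $p\le Q$ outside $\cP$ lie in $H$, then $\sigma\le1.001\,(1/n+\Phi/A)$.
\item[(b)] If all but at most one of them lie in $H$, then for every integer $J\ge1$,
\[
\sigma\le1.001\,(1/n+2J\Phi/A+2^{-J}).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let
\[
W=\frac2A\sum_{m\ge1}g(m)\,w\Bigl(\frac mA\Bigr)=\int_0^A\frac{G(x)}x\,\frac{2x\,dx}{A^2}.
\]
The measure $2x\,dx/A^2$ gives mass $0.9999$ to $[A/100,A]$, and the mean of $\log x$ on this interval is less than $B$. There the right sides of \eqref{E:G1} and \eqref{E:G2} are convex decreasing functions of $\log x$. Jensen's inequality therefore gives $W\ge0.9999\,\sigma$.

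In case (a), $g(m)=1$ implies $\pm m\in H$, and Lemma~\ref{L:PV} gives $W\le1/n+\Phi/A$.

In case (b), choose a prime $r\le Q$ such that all other primes $p\le Q$ outside $\cP$ lie in $H$. If $g(m)=1$, then $m=r^jm'$ with $m'\in H$ and $r\nmid m'$. Apply Lemma~\ref{L:PV} to $H$ with length $A/r^j$ and to $r^{-1}H$ with length $A/r^{j+1}$, and subtract. This shows that the terms with a given $j$ contribute at most $(r^{-j}-r^{-j-1})/n+2\Phi/A$ to $W$. We use this for $0\le j<J$. The multiples of $r^J$ contribute at most $r^{-J}\le2^{-J}$.
\end{proof}

\begin{remark}\label{R:mono}
Fix $n$. Suppose that $A$ is a constant multiple of $\sqrt f$, and that either $Q$ or $Q\log Q$ is too. When $B$ increases by $s$, both $\log Q$ and $\log y$ increase by at least $0.88s$. So an inequality $B\le U\log Q$ or $B\le U\log y$ with $U\ge1.2$ persists as $f$ grows, as do our upper bounds for $\delta$. In the numerical work below it is therefore enough to bound $\sigma$ at the lower end of the range of $f$.
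\end{remark}

\section{Conductor bounds when \texorpdfstring{$\ell<100$}{the degree is below 100}}\label{S:small}

\begin{proof}[Proof of Proposition~\ref{P:small}]
Suppose that $(f,\ell)$ is admissible and $f\ge F_\ell$. Every prime non-residue has $d(p)=\ell$. Take $\Phi=\sqrt f$, and let $\kappa$ be as in Table~\ref{Table:num}.

\emph{Case 1: $q_1\le19$.} Proposition~\ref{P:pair} gives $q_2>350$ if $\ell=3$, and $q_2>35$ otherwise. Hence $\ell/q_2^{\ell-1}<10^{-4}$. Also $\ell/q_1^{\ell-1}\le3/q_1^2$. We apply Lemma~\ref{L:intervals} to $I(q_1,q_2)$ and $I(q_2,q_1)$ with $\beta=1-3/q_1^2-10^{-4}$, and find
\[
\frac{\beta f}{q_1q_2}\le\sqrt2\,(\ell-1)\sqrt f+4\ell+2\le1.42\,(\ell-1)\sqrt f.
\]
As $\beta/q_1\ge0.0521$ for $2\le q_1\le19$, we get $q_2>R/28$. We may thus apply Proposition~\ref{P:master}(b) with
\[
Q=R/28,\qquad\cP=\emptyset,\qquad A=25\kappa\sqrt f,\qquad J=10.
\]

\emph{Case 2: $q_1\ge23$.} Define $Q$ by $Q\log Q=R/4.2$, and let $\cP$ consist of all prime non-residues up to $Q$. Since $23^{\ell-1}\ge60\ell$, Proposition~\ref{P:sparse} shows that $\cP$ is sparse. We apply Proposition~\ref{P:master}(a) with $A=\kappa\sqrt f$.

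In both cases $Q\ge1600$ and $100Q\le A\le f$. Since $\kappa\le200$, we have $20/(25\kappa)+2^{-10}\le1/\kappa$. So both cases give
\begin{equation}\label{E:tau}
\sigma\le\tau:=1.001\,(1/\ell+1/\kappa).
\end{equation}

Table~\ref{Table:num} lists lower bounds for $\log Q$ and upper bounds for $B$ at $f=F_\ell$, valid for every prime $\ell$ in the row. For $\ell\le7$ we bound $\sigma$ from below by the first expression in its definition, using $\min\cP\ge23$. For $\ell\ge11$ we use the second, with the bound $u$ for $B/\log y$ shown in the table. By Remark~\ref{R:mono}, the resulting lower bound for $\sigma$ holds in both cases for all $f\ge F_\ell$. In every row it contradicts \eqref{E:tau}.
\end{proof}

\begin{table}[ht]
\centering
\begin{tabular}{lrrrrrlll}
\toprule
&&\multicolumn{2}{c}{Case 1}&\multicolumn{2}{c}{Case 2}\\
\cmidrule(lr){3-4}\cmidrule(lr){5-6}
$\ell$&$\kappa$&$\log Q\ge$&$B\le$&$\log Q\ge$&$B\le$&$u$&$\sigma\ge$&$\tau\le$\\
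\midrule
3&20&12.43&22.19&11.86&18.97&&0.395&0.384\\
5&20&10.24&20.69&9.85&17.47&&0.271&0.251\\
7&20&9.84&20.69&9.48&17.47&&0.228&0.194\\
11--13&30&9.14&21.09&8.86&17.87&2.4&0.140&0.125\\
17--23&30&8.54&21.09&8.32&17.87&2.6&0.097&0.093\\
29--37&75&8.05&22.01&7.88&18.79&2.9&0.053&0.048\\
41--47&75&7.80&22.01&7.66&18.79&3&0.043&0.038\\
53--61&125&7.88&22.87&7.73&19.65&3.1&0.035&0.027\\
67--97&160&7.61&23.32&7.50&20.10&3.3&0.0228&0.0212\\
\bottomrule
\end{tabular}
\caption{Numerical values for Proposition~\ref{P:small}}\label{Table:num}
\end{table}

\section{Conductor bounds in arbitrary degree}\label{S:general}

In this section we prove Proposition~\ref{P:general}. We quote two bounds for $S(\xi)$ with $\xi\ne0$. The first is the explicit form, due to Cochrane and Pinner \cite{CP}, of a bound of Heath-Brown and Konyagin:
\begin{equation}\label{E:CP}
n|S(\xi)|=\Biggl|\sum_{x=1}^{f-1}e(\xi x^n/f)\Biggr|\le1.52\,n^{5/8}f^{5/8}.
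\end{equation}
The second is Bourgain's quantitative form \cite{Bou} of the theorem of Bourgain, Glibichuk and Konyagin \cite{BGK}; see also \cite{Gar}. There are absolute constants $c_1>0$ and $0<c_2\le1/2$ such that, for large $f$,
\begin{equation}\label{E:Bourgain}
t>f^{c_1/\log\log f}\quad\Longrightarrow\quad|S(\xi)|\le t\exp\bigl(-(\log f)^{c_2}\bigr).
\end{equation}

\begin{proof}[Proof of the explicit bounds]
The case $n=3$ is covered by Proposition~\ref{P:small}. Suppose that $(f,n)$ is admissible, with $f\ge10^{22}$ if $n=2$ and $f\ge10^{16}n^2$ if $n\ge4$. Proposition~\ref{P:pair} with $\Phi=\sqrt f$ gives $q_2\ge4000$.

In the first two ranges below we keep $\Phi=\sqrt f$, take $J=10$, and define $Q$ by $Q\log Q=R/4.2$. Then $\log Q\ge14.32$. By Remark~\ref{R:mono} we may evaluate $\sigma$ at the lower end of the range of $f$.

\emph{Range 1: $n\le66$.} Let $\cP$ consist of the prime non-residues up to $Q$ other than $q_1$. As $4000\ge60n$, Proposition~\ref{P:sparse} shows that $\cP$ is sparse. Proposition~\ref{P:master}(b) with $A=500\sqrt f$ gives $\sigma\le\tau:=1.001\,(1/n+0.041)$. The first expression in the definition of $\sigma$ contradicts this:
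\[
\begin{array}{c|ccccc}
n&\log Q\ge&B\le&\delta\le&\sigma\ge&\tau\le\\ \hline
2&20.85&31.05&0.051&0.550&0.542\\
4\text{--}7&14.32&26.09&0.075&0.325&0.292\\
8\text{--}66&14.32&28.33&0.075&0.242&0.167
\end{array}
\]

\emph{Range 2: $67\le n\le250000$.} The group $H'=\{x\in\F_f^\times:x^2\in H\}$ has index $n'=n/\gcd(n,2)\ge34$. Let $\cP$ consist of the primes up to $Q$, other than $q_1$, that lie outside $H'$. They satisfy $d(p)\ge3$, so $p^{d(p)-1}\ge4000^2\ge60n$ and $\cP$ is sparse. Proposition~\ref{P:master}(b), applied to $H'$ with $A=10^4\sqrt f$, gives $\sigma\le0.033$. But $B\le39.57$ and $\log y\ge12.93$, so $\sigma\ge0.9\rho(3.1)>0.035$.

\emph{Range 3: $n>250000$.} Put $\nu=\log n>12.42$. By \eqref{E:CP} we may take $\Phi=\min\{\sqrt f,\,2n^{-3/8}f^{5/8}\}$. Then
\[
\theta:=\log\Theta\ge\max\{18.42,\ 13.12+\nu/8\}.
\]
Choose
\begin{equation}\label{E:choices}
Q=0.4\sqrt\Theta,\quad\cP=\emptyset,\quad J=\Bigl\lceil\frac{\log n}{\log2}\Bigr\rceil,\quad A=2Jn\Phi=\frac{2J(f-1)}\Theta.
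\end{equation}
We have $A\le f$ because $2J\le3.05\nu\le\Theta$. We have $A\ge100Q$ because $n\Phi\ge\sqrt f$ and $Q\le\sqrt t\le\sqrt f/500$. Proposition~\ref{P:pair} gives $q_2>Q$. So Proposition~\ref{P:master}(b) yields $0.9\rho(u)\le3.003/n$, where $u=B/\log y$, and hence
\begin{equation}\label{E:large}
\log\rho(u)\le1.21-\nu.
\end{equation}
Since $\Phi\le\sqrt f\le1.001\,n\Theta$ and $y=0.3\sqrt\Theta$,
\[
u\le\frac{2\nu+\log\nu+\theta+0.62}{\theta/2-1.204},
\]
and the right side decreases with $\theta$.

If $\nu\le68$, we use $\theta\ge18.42$ to get $u\le u_0:=\nu/4+2.9$, where $6\le u_0\le20$. By \eqref{E:rho} and the concavity of $\log\rho$,
\[
\log\rho(u)\ge-10.84-3.94(u_0-6)=1.374-0.985\nu.
\]
If $\nu>68$, we use $\theta\ge13.12+\nu/8$ to get
\[
u\le\frac{2.125\nu+\log\nu+13.74}{\nu/16+5.356}.
\]
For $68<\nu\le100$ this is at most $20$, so $\log\rho(u)>-65.9$. For $\nu>100$ it is at most $\min\{\nu/5,35\}$. Concavity on $[0,50]$ then gives $\log\rho(u)\ge-4.5u\ge-0.9\nu$. Each of these three bounds contradicts \eqref{E:large}.
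\end{proof}

\begin{proof}[Proof of the asymptotic bound]
Let $(f,n)$ be admissible with $f$ large. We have just shown that $n<f\ll n^2$. Suppose that $t>f^{c_1/\log\log f}$. By \eqref{E:Bourgain} we may take $\Phi=2t\exp(-(\log f)^{c_2})$, so that $\Theta=\frac12\exp((\log f)^{c_2})$. The choices \eqref{E:choices} again satisfy $q_2>Q$ and $100Q\le A\le f$. So \eqref{E:large} holds, now with $u\ll(\log f)^{1-c_2}$. This gives
\[
\log n\ll(\log f)^{1-c_2}\log\log f,
\]
contrary to $f\ll n^2$. Hence $t\le f^{c_1/\log\log f}$ for large $f$, and the bound follows from $f=tn+1$.
\end{proof}

\section{Conductor bounds for almost all degrees}\label{S:almost}

The proof combines an inequality of Konyagin with an average over $f$ using norms from a cyclotomic field. Averages of this kind appear in \cite{KS}.

\begin{proof}[Proof of Proposition~\ref{P:almost}]
Let $X$ be large. We count the admissible pairs with
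\[
X/2<n\le X,\qquad t>\exp\bigl(14\sqrt{\log X}\bigr).
\]
For $n$ in this range, every other pair has $f<n\exp(15\sqrt{\log n})$. By dyadic summation it is enough to show that the count is $O(X^{2/3})$. Proposition~\ref{P:general} gives $t\le X^{o(1)}$. So it suffices to show that each fixed $t$ arises from $O(X^{0.62})$ primes $f$. Note that $X<f\le X^{1+o(1)}$, and that $H$ is the group of $t$th roots of unity in $\F_f$.

If $2\in H$ or $3\in H$, then $f$ divides $(2^t-1)(3^t-1)$. There are $O(t)$ such primes, and we discard them. For the others, apply Proposition~\ref{P:pair} with $p=2$, $q=3$ and equality in \eqref{E:Phi}. It gives $\Theta\le216$, so $|S(\xi)|\ge t/220$ for some $\xi\ne0$.

Let $k$ be the least even integer with $k\ge2\log X/\log t$, so that $k\le\frac17\sqrt{\log X}+2$. Let $\mu(x)$ be the probability that a sum of $k$ independent uniform elements of $H$ equals $x\in\F_f$, and put $P(f)=\sum_x\mu(x)^2$. The function $s=S/t$ is real and invariant under multiplication by $H$, and $s(\xi)^k=\sum_x\mu(x)e(\xi x/f)$. Averaging over $\xi H$ gives $s(\xi)^k=\sum_x\mu(x)s(\xi x)$. Jensen's inequality, followed by the Cauchy--Schwarz inequality and Parseval's identity, now yields Konyagin's inequality
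\[
s(\xi)^{k^2}\le\sum_x\mu(x)s(\xi x)^k=\sum_{x,x'}\mu(x)\mu(x')\,e(\xi xx'/f)\le\sqrt f\,P(f).
\]
Since $(\log220)/49<0.111$, each prime under consideration satisfies
\begin{equation}\label{E:Plower}
P(f)\ge f^{-1/2}\,220^{-k^2}\ge X^{-0.62}.
\end{equation}

Let $\omega=\eta_1+\dots+\eta_k-\eta_{k+1}-\dots-\eta_{2k}$, where the $\eta_i$ are independent uniform complex $t$th roots of unity. The prime $f$ splits completely in $\Z[\zeta_t]$. For each of the $\varphi(t)$ prime ideals $\mathfrak f$ above it, $P(f)$ is the probability that $\omega\in\mathfrak f$. A nonzero $\omega$ has norm at most $(2k)^{\varphi(t)}\le X^{\varphi(t)}$ in absolute value, so it lies in at most $\varphi(t)$ prime ideals of norm greater than $X$. Writing $P_0$ for the probability that $\omega=0$, we conclude that
\begin{equation}\label{E:Psum}
\sum_f\bigl(P(f)-P_0\bigr)\le1.
\end{equation}

It remains to bound $P_0$. Split the $t$th roots of unity into at most $2t/\varphi(t)$ blocks, each consisting of at most $\varphi(t)$ consecutive powers of $\zeta_t$. Each block is linearly independent over $\Q$. It therefore supports at most $k!\,\varphi(t)^k$ solutions of $\omega=0$. The number of solutions supported on a given set is the $2k$th power of the $L^{2k}$ norm of the Fourier transform of its indicator function, taken on the torus dual to $\Z[\zeta_t]$. Minkowski's inequality thus gives
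\[
P_0\le t^{-2k}\Bigl(\frac{2t}{\varphi(t)}\Bigr)^{2k}k!\,\varphi(t)^k\le\Bigl(\frac{4k}{\varphi(t)}\Bigr)^k\le t^{-k/2}\le\frac1X.
\]
By \eqref{E:Plower} and \eqref{E:Psum}, at most $2X^{0.62}$ primes $f$ remain.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bag} G.~K. Bagger, \emph{Norm-Euclideanity in cyclic fields}, arXiv:2610.30621 (2026).

\bibitem{BBKMST} G.~K. Bagger, A.~R. Booker, B.~Kerr, K.~J. McGown, V.~Starichkova and T.~Trudgian, \emph{The determination of norm-Euclidean cyclic cubic fields}, arXiv:2507.05862 (2025).

\bibitem{BSD} E.~S. Barnes and H.~P.~F. Swinnerton-Dyer, \emph{The inhomogeneous minima of binary quadratic forms. I}, Acta Math. \textbf{87} (1952), 259--323.

\bibitem{Bou} J.~Bourgain, \emph{Multilinear exponential sums in prime fields under optimal entropy condition on the sources}, Geom. Funct. Anal. \textbf{18} (2009), 1477--1502.

\bibitem{BGK} J.~Bourgain, A.~A. Glibichuk and S.~V. Konyagin, \emph{Estimates for the number of sums and products and for exponential sums in fields of prime order}, J. London Math. Soc. (2) \textbf{73} (2006), 380--398.

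\bibitem{Bur} D.~A. Burgess, \emph{A note on the distribution of residues and non-residues}, J. London Math. Soc. \textbf{38} (1963), 253--256.

\bibitem{CD} H.~Chatland and H.~Davenport, \emph{Euclid's algorithm in real quadratic fields}, Canad. J. Math. \textbf{2} (1950), 289--296.

\bibitem{CP} T.~Cochrane and C.~Pinner, \emph{Explicit bounds on monomial and binomial exponential sums}, Q. J. Math. \textbf{62} (2011), 323--349.

\bibitem{DE} H.~Davenport and P.~Erd\H os, \emph{The distribution of quadratic and higher residues}, Publ. Math. Debrecen \textbf{2} (1952), 252--265.

\bibitem{Gar} M.~Z. Garaev, \emph{Sums and products of sets and estimates of rational trigonometric sums in fields of prime order}, Russian Math. Surveys \textbf{65} (2010), 599--658.

\bibitem{Hei} H.~Heilbronn, \emph{On Euclid's algorithm in cyclic fields}, Canad. J. Math. \textbf{3} (1951), 257--268.

\bibitem{HMT} A.~Hibbler, K.~J. McGown and E.~Trevi\~no, \emph{Polynomial densities and Heilbronn's criterion}, arXiv:2512.16220 (2025).

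\bibitem{Hil} A.~Hildebrand, \emph{Integers free of large prime factors and the Riemann hypothesis}, Mathematika \textbf{31} (1984), 258--271.

\bibitem{KS} S.~V. Konyagin and I.~E. Shparlinski, \emph{Character sums with exponential functions and their applications}, Cambridge University Press, 1999.

\bibitem{LM} P.~Lezowski and K.~J. McGown, \emph{The Euclidean algorithm in quintic and septic cyclic fields}, Math. Comp. \textbf{86} (2017), 2535--2549.

\bibitem{LW} J.~van de Lune and E.~Wattel, \emph{On the numerical solution of a differential-difference equation arising in analytic number theory}, Math. Comp. \textbf{23} (1969), 417--421.

\bibitem{McG1} K.~J. McGown, \emph{Norm-Euclidean cyclic fields of prime degree}, Int. J. Number Theory \textbf{8} (2012), 227--254.

\bibitem{McG2} K.~J. McGown, \emph{Norm-Euclidean Galois fields and the Generalized Riemann Hypothesis}, J. Th\'eor. Nombres Bordeaux \textbf{24} (2012), 425--445.

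\bibitem{Mor} P.~Moree, \emph{Nicolaas Govert de Bruijn, the enchanter of friable integers}, arXiv:1212.1579 (2012).

\bibitem{RS} J.~B. Rosser and L.~Schoenfeld, \emph{Approximate formulas for some functions of prime numbers}, Illinois J. Math. \textbf{6} (1962), 64--94.

\end{thebibliography}

\end{document}
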